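# L-equivalence of dual elliptic quintics from Riemann–Roch and linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a genus one curve with a line bundle of degree five, and let $Y=\operatorname{Jac}^2(X)$. Shinder and Zhang proved that $\mathbb L^4([X]-[Y])=0$ in the Grothendieck ring of varieties, using homological projective duality. Lin and Shinder lowered the exponent to one, using the quadro-cubic Cremona transformation. We give a direct proof of the sharp identity, over any field, which needs neither. It consists of solving one system of bilinear equations in two ways.

## 1. Introduction

Write $[Z]$ for the class of $Z$ in the Grothendieck ring $K_0(\mathrm{Var}/k)$, and put $\mathbb L=[\mathbb A^1]$.

**Theorem 1.** Let $X$ be a smooth, projective, geometrically connected curve of genus one over a field $k$, with a line bundle $M$ of degree $5$. Let $Y=\operatorname{Jac}^2(X)$ be the degree $2$ component of its Picard scheme.

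(a) We have $\mathbb L\,([X]-[Y])=0$.

(b) If $\operatorname{char}k=0$, $X(k)=\emptyset$ and the $j$-invariant of $X$ is not $1728$, then $[X]\ne[Y]$.

**Theorem 2.** Let $k$ be algebraically closed of characteristic zero. Let $S\to C$ be a smooth, projective, relatively minimal elliptic surface of multisection index $5$. Let $S'=\operatorname{Jac}^2(S/C)$ be the relatively minimal model of $\operatorname{Jac}^2$ of the generic fibre.

(a) We have $\mathbb L\,([S]-[S'])=0$.

(b) Suppose that $S$ is not uniruled and has only one elliptic fibration (both hold in Kodaira dimension one). Suppose that $j\in k(C)$ is not the constant $1728$ and is fixed by no nontrivial automorphism of $C$. Then $[S]\neq[S']$.

### Previous work

With $\mathbb L^4$ in place of $\mathbb L$, and in characteristic zero, these L-equivalences and their nontriviality in general are the main results of Shinder and Zhang [SZ, Theorems 2.9 and 3.2]. They use the Pfaffian representation of $X$ to write it as a linear section of $\operatorname{Gr}(2,5)$. They identify the dual linear section with $Y$ by homological projective duality and Schubert calculus. They then compute the class of a nine-dimensional universal hyperplane section.

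The best previous result for curves, and the shortest previous argument I know, is due to Lin and Shinder [LS, Proposition 3.6 and Theorem 3.7], who obtain exponent one. They start from the classical theorem that the quadrics through $X\subset\mathbb P^4$ define a Cremona transformation, which identifies the blow-up of $\mathbb P^4$ along $X$ with the blow-up of $\mathbb P^4$ along a quintic scroll (see [CK]). The scroll is ruled over $Y$. Restricting to a smooth quadric $Q\supset X$ gives $\operatorname{Bl}_XQ\cong\operatorname{Bl}_Y\mathbb P^3$. The deduction is short, but the difficulty lies in the structure theorem for the Cremona transformation.

### What is new

The contribution of this note is the proof of Theorem 1(a) in Section 2. Apart from standard generalities, it uses only Riemann–Roch and Serre duality on $X$, and linear algebra in dimensions four and five.

Both earlier proofs begin with the equations of $X$, construct a second curve, and then have to recognise it as $Y$. We begin instead with the determinant pairing on the sections of a rank two bundle, from which $X$ and $Y$ can both be read off. Our incidence variety $\Gamma$ plays the role of Lin and Shinder's common blow-up. However, we never need the ideal of $X$ or a Cremona transformation, and we do not need to know that $\Gamma$ is smooth, irreducible or a blow-up.

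Sections 3 and 4 deduce the remaining statements, broadly along the lines of [SZ]. No result of [SZ] or [LS] is used. The separate lattice-theoretic question of which K3 surfaces satisfy $S\cong S'$ [SZ, Proposition 3.10] is not revisited.

Several ingredients are borrowed. The bundle is Atiyah's stable bundle [A], and the relation between extensions and secant varieties is standard [Be, T]. Buchweitz, Ebeling and von Bothmer [BEB] used its degree two subbundles to describe the dual linear section of $\operatorname{Gr}(2,5)$; see also [AS]. Counting an incidence variety in two ways is the method of [Bo, IMOU].

## 2. Proof of Theorem 1(a)

If $k$ is finite, then $X$ has a rational point by the Hasse bound, so $X\cong Y$. Assume from now on that $k$ is infinite.

Projective spaces parametrize lines. Points, divisors, sections and line bundles may be defined over any extension of $k$, and statements about them are checked over an algebraically closed extension. We use two elementary rules for computing classes.

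* A system of homogeneous linear equations of constant rank over a reduced base $B$ defines a Zariski locally trivial $\mathbb P^r$-bundle. Its class is $[B][\mathbb P^r]$.
* If a morphism $Z\to Z'$ is bijective on $K$-points for every field $K\supset k$, then $[Z]=[Z']$. Indeed, on reduced schemes it is an isomorphism over a neighbourhood of each generic point of $Z'$, and Noetherian induction applies.

### Step 1. A rank two bundle

Put $W=H^0(M)$, so that $X\subset\mathbb P(W^*)=\mathbb P^4$. For an effective divisor $D$, put $W(-D)=H^0(M(-D))$. Its annihilator $\overline D\subset \mathbb P(W^*)$ is the linear span of $D$. By Riemann–Roch, $\dim W(-D)=5-\deg D$ when $\deg D\le4$. Counting dimensions in the span of $\max(D,D')$ therefore gives

$$\overline D\cap\overline{D'}=\overline{\min(D,D')}\qquad\text{if }\deg D,\ \deg D'\le2. \tag{1}$$

The lines $\overline D$ with $\deg D=2$ sweep out a closed subset of $\mathbb P^4$ of dimension at most $3$. Choose a $k$-point $e$ outside it. By Serre duality $W^*=\operatorname{Ext}^1(M,\mathcal O)$, so $e$ defines an extension

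$$0\to\mathcal O\to F\to M\to0 .$$

**Lemma 3.** Let $N$ be a line bundle on $X$. If $\deg N\ge3$, then $\operatorname{Hom}(N,F)=0$. If $\deg N\le2$, then $H^1(F\otimes N^{-1})=0$ and $\dim\operatorname{Hom}(N,F)=5-2\deg N$.

*Proof.* Suppose that $\deg N\ge3$ and that $N\to F$ is nonzero. Since $\operatorname{Hom}(N,\mathcal O)=0$, the composite $N\to M$ is nonzero. So $N=M(-D)$ with $D$ effective of degree at most $2$, and the extension splits when pulled back to $M(-D)$. This says that $e$ vanishes on $W(-D)$, contrary to its choice.

Now let $\deg N\le2$. Serre duality and $F^*\cong F\otimes M^{-1}$ give
$$H^1(F\otimes N^{-1})^*=\operatorname{Hom}(M\otimes N^{-1},F),$$
which is zero by the first part. Riemann–Roch gives the dimension. ∎

In particular, $V=H^0(F)$ has dimension $5$. Since $\det F=M$, the determinant of two sections defines an alternating pairing

$$\langle\ ,\ \rangle\colon V\times V\to W .$$

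### Step 2. Both curves can be read off from the pairing

A nonzero $s\in V$, with zero divisor $D_s$, gives an exact sequence

$$0\to\mathcal O(D_s)\to F\xrightarrow{\ \langle s,\,\cdot\,\rangle\ }M(-D_s)\to0 .$$

By Lemma 3, $\deg D_s\le2$. The kernel of $\langle s,\cdot\rangle\colon V\to W$ is $H^0(\mathcal O(D_s))$, so

$$\dim\langle s,V\rangle=\begin{cases}4&\text{if }\deg D_s\le1,\\ 3&\text{if }\deg D_s=2.\end{cases} \tag{2}$$

Again by Lemma 3, each line bundle $N$ of degree $2$ has a nonzero map to $F$, unique up to a scalar. Let $V_N\subset V$ be the two-dimensional image of $H^0(N)$. A nonzero $s$ lies in $V_N$ if and only if $\mathcal O(D_s)\cong N$. In that case $V_N$ is the kernel of $\langle s,\cdot\rangle$.

The assignment $N\mapsto V_N$ is a morphism $Y\to\operatorname{Gr}(2,V)$. Indeed, let $\mathcal N$ be a family of such bundles on $X\times T$, and let $\pi$ be the projection to $T$. By the vanishing of $H^1$, the sheaf $\pi_*\mathcal N\otimes \pi_*(F\otimes\mathcal N^{-1})$ is a rank two subbundle of $V\otimes\mathcal O_T$, compatible with base change.

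To find $X$, take $\lambda\in\mathbb P(W^*)$ and let $R_\lambda\subset V$ be the radical of the alternating form $\lambda\langle\ ,\ \rangle$. Its dimension is odd, because $\dim V$ is odd.

**Lemma 4.** We have $\dim R_\lambda\ge3$ if and only if $\lambda\in X$.

*Proof.* If $\lambda$ is evaluation at $x\in X$, then $R_\lambda$ contains all sections vanishing at $x$. These form a subspace of codimension at most $2$.

Conversely, suppose that $\dim R_\lambda\ge3$, and let $p$ be any point of $X$. Since $F$ has rank two, some nonzero $s\in R_\lambda$ vanishes at $p$. Put $D=D_s$, which has degree $1$ or $2$. By (2), the inclusion $\langle s,V\rangle\subset W(-D)$ is an equality. Hence $\lambda\in\overline D$.

Repeat this with a point $p'\notin D$. We get a divisor $D'\ni p'$ of degree at most $2$ with $\lambda\in\overline{D'}$. By (1), $\lambda$ lies in the span of $\min(D,D')$, which has degree at most $1$. So $\lambda\in X$. ∎

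### Step 3. A general hyperplane of sections

The hyperplanes of $V$ containing a given $V_N$ form a plane in $\mathbb P(V^*)=\mathbb P^4$. As $N$ runs over the curve $Y$, these planes sweep out a closed set of dimension at most $3$. So there is a hyperplane $H\subset V$, defined over $k$, that contains no $V_N$. This has two consequences.

First, $N\mapsto H\cap V_N$ is a morphism from $Y$ to
$$Y'=\{s\in\mathbb P(H):\deg D_s=2\},$$
which is closed by (2). On $K$-points, for every field $K\supset k$, it has the inverse $s\mapsto\mathcal O(D_s)$. Therefore

$$[Y']=[Y]. \tag{3}$$

Second, $\langle s,t\rangle\neq0$ for all linearly independent $s,t\in H$, since otherwise they would span some $V_N$. So the projectivized kernel of $\Lambda^2H\to W$ misses the Plücker quadric of decomposable tensors, and is therefore at most a point. The source has dimension $6$ and the target has dimension $5$. Hence the map is surjective, and its kernel is spanned by a tensor of rank four.

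Choose a $k$-basis of $H$ in which this tensor is $h_1\wedge h_2-h_3\wedge h_4$, and put $w_{ij}=\langle h_i,h_j\rangle$. Then $w_{34}=w_{12}$, and $w_{12},w_{13},w_{14},w_{23},w_{24}$ are coordinates on $\mathbb P(W^*)$.

By surjectivity, the restriction of $\lambda\langle\ ,\ \rangle$ to $H$ is never zero. So it has rank $2$ on the quadric where its Pfaffian vanishes,
$$Q=\{w_{12}^2-w_{13}w_{24}+w_{14}w_{23}=0\}\subset\mathbb P(W^*),$$
and rank $4$ elsewhere. The three pieces $\{w_{13}\ne0\}$, $\{w_{13}=0,\ w_{14}\neq0\}$ and $\{w_{13}=w_{14}=0\}$ of $Q$, with reduced structure, are $\mathbb A^3$, $\mathbb A^2$ and $\mathbb P^1$. Therefore

$$[Q]=[\mathbb P^3]. \tag{4}$$

### Step 4. Counting in two ways

Consider

$$\Gamma=\{(s,\lambda)\in\mathbb P(H)\times\mathbb P(W^*):\ \lambda\langle s,v\rangle=0\text{ for all }v\in V\}.$$

Its equations are linear in $s$ and linear in $\lambda$.

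*Fix $s$.* By (2), the fibre is a line if $s\in Y'$ and a point otherwise. With (3), this gives
$$[\Gamma]=[\mathbb P^3]+\mathbb L[Y].$$

*Fix $\lambda$.* The fibre is $\mathbb P(H\cap R_\lambda)$. The space $H\cap R_\lambda$ lies in the radical of the form restricted to $H$. So it is zero for $\lambda\notin Q$, and has dimension at most $2$ for $\lambda\in Q$. We now apply Lemma 4.

* If $\lambda\in X$, then $\dim R_\lambda\ge3$, so $\dim(H\cap R_\lambda)\ge2$. Hence $\lambda\in Q$ and the fibre is a line.
* If $\lambda\in Q\setminus X$, then $\dim R_\lambda=1$. We have $R_\lambda\subset H$, since otherwise the form would be nondegenerate on $H\cong V/R_\lambda$. The fibre is a point.

This gives
$$[\Gamma]=[Q]+\mathbb L[X].$$

Comparing the two counts and using (4), we obtain $\mathbb L[X]=\mathbb L[Y]$. ∎

## 3. Proof of Theorem 1(b)

We use the theorem of Larsen and Lunts: in characteristic zero, smooth projective connected varieties with the same class in $K_0(\mathrm{Var}/k)$ are stably birational. See [LL]. Over an arbitrary field of characteristic zero it follows from Bittner's presentation of the ring [Bi].

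Suppose that $[X]=[Y]$. Every rational map from a projective space to a genus one curve is constant. So a stable birational equivalence descends to an isomorphism $g\colon Y\to X$.

Define $f\colon X\to X$ by $f(x)=g(\mathcal O(2x))$. After choosing an origin over $\bar k$, we can write $f(x)=2\sigma(x)+a$, where $\sigma$ is an automorphism of the elliptic curve. Since $j\neq1728$, $\sigma$ is a sixth root of unity.

The fixed scheme of $f$ is defined over $k$, and over $\bar k$ it is a fibre of the isogeny $1-2\sigma$. It is therefore a divisor of degree
$$|1-2\sigma|^2=5-4\operatorname{Re}\sigma\in\{1,3,7,9\}.$$
This is prime to $\deg M=5$, so $X$ has a line bundle of degree one. By Riemann–Roch, $X$ has a $k$-point, a contradiction. ∎

## 4. Proof of Theorem 2

**(a)** Let $X$ and $Y$ be the generic fibres of $S$ and $S'$. Theorem 1(a) gives $[\mathbb A^1\times X]=[\mathbb A^1\times Y]$ over $k(C)$. This equality follows from finitely many scissor relations and isomorphisms, all of which spread out over some dense open $U\subset C$. Hence $\mathbb L[S_U]=\mathbb L[S'_U]$ in $K_0(\mathrm{Var}/k)$. It remains to show that $[S_c]=[S'_c]$ for each of the finitely many points $c\notin U$.

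Let $R=k[[t]]$ be the completed local ring at $c$, with fraction field $K$, and let $E$ be the Jacobian of $X_K$. The torsors $X_K$ and $Y_K$ have classes $\alpha$ and $2\alpha$ in $H^1(K,E)$, and $5\alpha=0$. If $\alpha=0$, the two curves are isomorphic, and so are their minimal regular models over $R$.

Otherwise both classes have order $5$. We use two standard facts about degenerate fibres.

* If $E$ has Kodaira type $T$, then a torsor of order $m$ has type $mT$ [LLR, Theorem 6.6].
* By Kodaira's classification, every multiple fibre in characteristic zero has type $mI_n$.

So $S_c$ and $S'_c$ both have type $5I_n$, with the same $n$. If $n\ge1$, both reduced fibres are cycles of $n$ rational curves, and have class $n\mathbb L$.

If $n=0$, then $E$ extends to an elliptic curve $\mathcal E$ over $R$ with constant $5$-torsion. The class $\alpha$ lifts to $H^1(K,E[5])=\operatorname{Hom}(\widehat{\mathbb Z},E[5])$, so it is given by a point $P$ of order $5$. Thus $X_K$ has the model
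$$\bigl(\mathcal E\times_R R[t^{1/5}]\bigr)\big/(\mathbb Z/5),$$
where a generator of the Galois group acts on $\mathcal E$ as translation by $P$. The action is free, so this model is regular. Its reduced special fibre is the elliptic curve $\mathcal E_k/\mathbb ZP$, so it is minimal. For $Y_K$ we replace $P$ by $2P$, which generates the same subgroup. Hence the reduced fibres are isomorphic, and again $[S_c]=[S'_c]$.

**(b)** Suppose that $[S]=[S']$. By Larsen–Lunts, the two surfaces are stably birational, so their maximal rationally connected quotients are birational. Since $S$ is not uniruled, $S$ and $S'$ are themselves birational. A relatively minimal elliptic surface that is not uniruled is minimal, so $S\cong S'$.

By uniqueness of the fibration, this isomorphism covers an automorphism of $C$. That automorphism preserves $j$, so it is the identity. Thus $X\cong Y$ over $k(C)$. Since $S\to C$ has no section, this contradicts Theorem 1(b). ∎

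**Example.** Work over an algebraically closed field of characteristic zero. Let $C$ be a curve of genus $3$ with no nontrivial automorphisms, and let $B\to C$ be a connected étale $\mathbb Z/5$-cover. Choose an elliptic curve $E$ with $j\ne1728$ that is not an isogeny factor of the Jacobian of $B$. Let $\mathbb Z/5$ act on $E$ by a translation of order $5$, and put $S=(B\times E)/(\mathbb Z/5)$.

This surface has Kodaira dimension one, and the image of $B\times\{0\}$ is a multisection of degree $5$. A section would give an equivariant, hence nonconstant, map $B\to E$, and there is none. So $S$ satisfies the hypotheses of Theorem 2(b), and its generic fibre satisfies those of Theorem 1(b). The factor $\mathbb L$ therefore cannot be dropped from either theorem.
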